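# No loss of energy in the Teichmüller harmonic map flow along every sequence of times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huxol, Rupflin and Topping proved that almost-minimal maps lose no energy on degenerating collars. They deduced an energy identity for the Teichmüller harmonic map flow along a specially chosen sequence of times $t_i\to\infty$. We extend their energy identity to maps whose tension need not be bounded. As a consequence, the flow decomposes with no loss of energy along a subsequence of *every* sequence of times, for every genus and every smooth closed target. This also holds at finite-time collar degenerations, where the energy identity had not been established along any sequence.

## 1. Introduction

Let $M$ be a closed oriented surface and $N\subset\mathbb R^n$ a smooth closed Riemannian manifold. Metrics $g$ on $M$ have curvature $\pm1$ or are flat with unit area. For $u:M\to N$ we write $\mu=\frac12|du|^2dv_g$ for the energy measure, $E=\mu(M)$ for the energy, $\tau$ for the tension and $\Phi=4u_z\cdot u_z\,dz^2$ for the Hopf differential. Let $P$ be the $L^2$-projection onto holomorphic quadratic differentials. Unlabelled norms are those of $L^2(M,g)$.

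The Teichmüller harmonic map flow [RT1] is
$$\partial_tu=\tau,\qquad \partial_tg=\tfrac{\eta^2}{4}\operatorname{Re}P\Phi ,\tag{1}$$
where $\eta>0$ is fixed. It satisfies $\dot E=-\|\partial_tu\|^2-\eta^{-2}\|\partial_tg\|^2$.

### Previous results

* The main theorem of Huxol–Rupflin–Topping [HRT, Theorems 1.4, 1.11, 1.13] is the energy identity for *almost-minimal* sequences: those with bounded energy and $\|\tau\|+\|P\Phi\|\to0$. It applies to (1) along well-chosen times $t_i\to\infty$.
* Rupflin [Ru] and Li–Liu–Zhu [LLZ] refined the neck analysis on degenerating domains. Their results assume $L^2$ control of the tension of the maps considered.
* Rupflin–Topping [RT5, Theorem 1.4] treated collars that pinch in finite time. Along well-chosen times they proved the energy identity on the thick part, located the remaining energy, and showed that the collars are mapped near bubbles joined by curves. Their theorem does not assert that these bubbles carry all the energy lost in the collars.
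* For the classical harmonic map flow $\mathbb R^2\to S^2$, Jendrej–Lawrie–Schlag [JLS] proved the energy identity along every sequence of times. Their proof uses that bubble energies are multiples of $4\pi$. Song–Waldron [SW] treat every sequence of times under an additional hypothesis, which they verify for classes of almost-holomorphic maps.

### Statement of the new results

Let $(v_i,g_i)$ be maps and metrics with bounded energy. We pass to subsequences freely. The surfaces $(M,g_i)$ have a limit $\Sigma$. It is closed if they do not degenerate, it is the cusped Deligne–Mumford limit if they are hyperbolic and degenerate, and it is empty for degenerating tori.

A *frame* is a sequence $(x_i,\lambda_i)$ with $\lambda_i\to0$ and $\lambda_i=O(\operatorname{inj}_{g_i}(x_i))$. The pointed surfaces $(M,\lambda_i^{-2}g_i,x_i)$ subconverge smoothly to a plane or a flat cylinder. We call such a limit a *view* of scale $\lambda_i$, and we call $\Sigma$ the view of scale $1$. Compact subsets of a view are identified with subsets of $M$ for large $i$.

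A *bubble* is a frame in which $v_i$ converges weakly in $H^1_{loc}$ to a nonconstant harmonic map. This map extends to a branched minimal sphere [SU]. Two bubbles are *distinct* if
$$\frac{\lambda_i}{\lambda_i'}+\frac{\lambda_i'}{\lambda_i}+\frac{d_{g_i}(x_i,x_i')}{\lambda_i+\lambda_i'}\to\infty .$$

We say that $(v_i,g_i)$ *decomposes with no loss of energy* if $v_i\rightharpoonup v_\infty$ in $H^1_{loc}(\Sigma)$ and there are finitely many distinct bubbles $\omega_j$ with
$$\lim_{i\to\infty}E(v_i,g_i)=E(v_\infty)+\sum_jE(\omega_j).\tag{2}$$

To interpret (2), remove from each of these views the finitely many points at which bubbles of smaller scale concentrate. Compact subsets of the different punctured views are eventually disjoint in $M$. By lower semicontinuity, (2) gives strong $H^1$ convergence on such sets. It also shows that the rest of $M$ carries arbitrarily little energy when the sets are large.

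A smooth path $(u(t),g(t))$ is *horizontal* if $\partial_tg=\operatorname{Re}\Psi$ for holomorphic quadratic differentials $\Psi(t)$. Its *action* is
$$\mathcal A=\int D^2\,dt,\qquad D=\|\partial_tu\|+\|\partial_tg\|+\|\tau\|+\|P\Phi\| .$$

**Theorem A.** *Let $(u_i(t),g_i(t))$, $t\in[0,1]$, be horizontal paths with uniformly bounded energy and with action $\mathcal A_i\to0$. Then a subsequence of $(u_i(0),g_i(0))$ decomposes with no loss of energy. The limit $v_\infty$ is harmonic and weakly conformal, so it extends to a branched minimal immersion or a constant on each component of the compactification of $\Sigma$.*

For constant paths the hypothesis says exactly that the sequence is almost-minimal, and we recover the energy identity of [HRT]. In general, the hypothesis gives no bound on $\|\tau\|$ or $\|P\Phi\|$ at $t=0$.

**Theorem B.** *Let $(u,g)$ be a smooth solution of (1) on $[0,T)$, $T\le\infty$, and let $t_i\uparrow T$ be arbitrary. Then a subsequence of $(u(t_i),g(t_i))$ decomposes with no loss of energy. Moreover:*

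1. *If $T=\infty$, then $v_\infty$ is as in Theorem A. If $T<\infty$, then $v_\infty$ is the limit $u(T)$ on $\Sigma$.*
2. *The convergence to $v_\infty$ and to each bubble holds in $C^1_{loc}$ off a finite set.*
3. *On each degenerating hyperbolic collar $(-X_i,X_i)\times S^1$ there are $-X_i=s_i^0<\dots<s_i^k=X_i$, with gaps tending to infinity and a bubble at bounded $s$-distance from each interior $s_i^m$, such that the intervals $J=(s_i^{m-1}+\Lambda,s_i^m-\Lambda)$, $1\le m\le k$, satisfy*
$$\lim_{\Lambda\to\infty}\limsup_{i\to\infty}\Big(E(u(t_i);J\times S^1)+\sup_{s\in J}\operatorname*{osc}_{\{s\}\times S^1}u(t_i)\Big)=0 .$$

The global weak solutions of [RT5] are smooth off finitely many times. Theorem B therefore applies to all of their singularities.

**Corollary C.** *If $T=\infty$, then $\|\Phi(t)\|_{L^1}\to0$ and $E(t)-\operatorname{Area}(u(t))\to0$ as $t\to\infty$. If $T<\infty$, then every collar that pinches at time $T$ contains at least one of the bubbles of Theorem B; that is, $k\geq2$ in part 3.*

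The proof of Theorem B also covers the classical harmonic map flow from any fixed closed oriented Riemannian surface. One omits $P\Phi$ from $D$, there are no collars, and for $T=\infty$ the map $v_\infty$ is merely harmonic. This gives the analogue of the energy identity of [JLS] for all smooth closed targets.

**Sharpness and scope.** Fix $g$ and a unit-speed geodesic $\gamma:\mathbb R\to N$. Let $u_i=\gamma\circ f_i$, where $f_i$ solves the heat equation.

* If $f_i(0)$ is a fixed bump function concentrated at a scale tending to zero, then (2) fails. Yet $\mathcal A_i$ is bounded and $\int_0^1D^p\,dt\to0$ for all $p<2$. So the exponent $2$ in Theorem A is optimal.
* If $f_i(0)$ has oscillation $1$ and energy tending to zero, then $\mathcal A_i\to0$. So the $L^\infty$ no-neck property within a bubble tree cannot be added to Theorem A.

We do not claim that no-neck property in Theorem B either, and we do not claim uniqueness of the limits.

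**Method.** At each location and scale we compare the map with the map at a nearby time at which the tension is small for that scale. This idea appears in [RT5, JLS]. Here the metric may change by an unbounded factor during the comparison, so we first prove a local energy inequality that is uniform on moduli space. The comparison shows that every blow-up of the energy has masses that are sums of bubble energies. By Sard's theorem these sums form a null set. Energy spread across many scales would produce a whole interval of such masses, and so cannot occur.

## 2. Preliminaries

Constants depend only on $N$, the genus, $\eta$ and the energy bound, unless indicated. Measures converge vaguely. On a cylinder with coordinates $(s,\theta)$, $\tau_0$ denotes the tension for the flat metric.

Let $\mathcal E$ be the set of finite sums of energies of harmonic maps $S^2\to N$, including $0$. By [SU], $0$ is isolated in $\mathcal E$. We use the following known facts.

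**(F1)** [DT; HRT, Theorem 1.5] On a fixed surface, maps with bounded energy and tension tending to zero in $L^2$ subconverge weakly in $H^1_{loc}$ to a harmonic map $\omega$, with
$$\mu_i\rightharpoonup\mu_\omega+\sum_{k=1}^Km_k\delta_{p_k},\qquad m_k\in\mathcal E.\tag{3}$$

**(F2)** [HRT, Theorem 1.9 and its proof] Consider maps of bounded energy on $J_i\times S^1$, with $|J_i|\to\infty$ and $\|\tau_0\|_{L^2}+\|\Phi\|_{L^1}\to0$. Along a subsequence there are finitely many $s_i^m\in J_i$, diverging from each other and from $\partial J_i$, with the following property. As $i\to\infty$ and then $\Lambda\to\infty$, the energy on each $\{|s-s_i^m|\le\Lambda\}$ tends to an element of $\mathcal E$, and the energy at distance greater than $\Lambda$ from all $s_i^m$ and from $\partial J_i$ tends to zero. The same holds, without boundary, for almost-minimal maps of degenerating tori [HRT, Theorem 1.13].

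**(F3)** [HRT, Lemma 2.1, in the form of Ru, Lemma 2.1] There is $\delta_0>0$ such that, if $E(u;J\times S^1)<\delta_0$ and $s\in J$ satisfies $\operatorname{dist}(s,\partial J)>1$, then
$$\vartheta(s):=\int_{\{s\}\times S^1}|u_\theta|^2\le Ce^{-\operatorname{dist}(s,\partial J)}+C\int_{J\times S^1}e^{-|s-s'|}|\tau_0|^2\,ds'd\theta .$$

**(F4)** [RT2; HRT, §3] In genus at least two, $\|\Phi\|_{L^1}\le C(\|\tau\|+\|P\Phi\|)$. The same holds on tori with injectivity radius bounded below.

**(F5)** [RT4, Lemmas 2.2, 2.6] Along a horizontal path we have, pointwise on $M$,
$$|\partial_tg|+|\nabla\partial_tg|\le C\operatorname{inj}^{-1/2}\|\partial_tg\|,\qquad|\partial_t\operatorname{inj}^{1/2}|\le C\|\partial_tg\| .$$
On tori this is immediate, because $\partial_tg$ is parallel.

**(F6)** [RT4, Theorem 1.2; RT5, Proposition 1.3] If $T<\infty$ in (1), then $g(t)$ converges locally smoothly to a complete metric on an open set $\Sigma\subset M$. The injectivity radius converges uniformly, with limit zero off $\Sigma$. The set $M\setminus\Sigma$ lies in the collars of finitely many closed geodesics whose lengths tend to zero. In genus $0$ or $1$ we have $\Sigma=M$.

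**Lemma 1.** *The set $\mathcal E$ has Lebesgue measure zero.*

*Proof.* We use the Lyapunov–Schmidt reduction, as in [Si]. Let $\omega:S^2\to N$ be harmonic, and put $F(\xi)=E(\exp_\omega\xi)$ for small $\xi\in H^4(\omega^*TN)$. The $L^2$-gradient $\mathcal M$ of $F$ is a smooth map into $H^2$. Its derivative at $0$ is the self-adjoint elliptic Jacobi operator. Let $\Pi$ be the $L^2$-projection onto the finite-dimensional kernel of that operator.

The map $\mathcal M+\Pi$ has a smooth local inverse $\Xi$. Let $f$ be the restriction of $F\circ\Xi$ to a neighbourhood of $0$ in the kernel. If $\xi$ is small and $\mathcal M(\xi)=0$, then $\xi=\Xi(\Pi\xi)$. Hence $F(\xi)$ is a critical value of $f$.

By separability, countably many such functions $f_j$ account for all harmonic spheres. Each nonzero element of $\mathcal E$ is then a critical value of one of the countably many functions
$$(x_1,\dots,x_k)\mapsto f_{j_1}(x_1)+\dots+f_{j_k}(x_k).$$
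These are $C^\infty$ functions of finitely many variables, so Sard's theorem applies. ∎

## 3. A local energy inequality uniform on moduli space

### Collars

Consider a simple closed geodesic of length $\ell=2\pi a$, with $a\le\frac1{10}$, in a hyperbolic surface. Its collar [HRT, Lemma A.1] is $\mathcal C=(-X,X)\times S^1$, where
$$g=\rho^2(ds^2+d\theta^2),\qquad\rho=\frac a{\cos as},\qquad aX=\frac\pi2-\arctan\sinh(\pi a)\ge\frac\pi4 .$$
On $\mathcal C$ the injectivity radius is comparable to $\rho$. Outside all such collars it is bounded below. Also $\|\tau\|_{L^2(\mathcal C,g)}^2=\int\rho^{-2}|\tau_0|^2dsd\theta$.

We use the *area coordinate* $y=a\tan as$. It satisfies
$$\rho^2=a^2+y^2,\qquad dy=\rho^2ds,\qquad|dy|_g=\rho,\qquad|\partial_s\log\rho|=|y|\le\tfrac1\pi.\tag{4}$$
At the ends of the collar $|y|\ge\frac14$. Consequently $\rho^{-2}\le16e^{2(X-|s|)/\pi}$, and $\{|y|\le\frac1{10}\}\subset\{|s|\le X-1\}$.

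Let $\Psi$ be a holomorphic quadratic differential. On $\mathcal C$ write $\Psi=\psi\,dz^2$, where $z=s+i\theta$ and $\psi=\sum b_ne^{nz}$. The modes are orthogonal, $|dz^2|_g=2\rho^{-2}$, and $\int\rho^{-2}ds\asymp a^{-3}$. Estimating the nonzero modes on the end pieces of length $\frac12$ gives
$$|b_0|\le Ca^{3/2}\|\Psi\|,\qquad|\psi-b_0|+|\psi'|\le Ce^{|s|-X}\|\Psi\|\quad(|s|\le X-1).\tag{5}$$
Since $2/\pi<1$, (5) and the mean value inequality give
$$|\Psi-b_0dz^2|_g\le C\|\Psi\|\ \text{ on }\mathcal C,\qquad|\Psi|_g\le C\|\Psi\|\ \text{ off the collars.}\tag{6}$$

Along a horizontal path, the geodesic and its collar coordinates depend smoothly on $t$. The next lemma says that $y$ moves little, even if $a$ changes by a large factor.

**Lemma 2.** *If $\partial_tg=\operatorname{Re}\Psi$, then $2a\dot a=-\operatorname{Re}b_0$. In particular $|\dot a|\le Ca^{1/2}\|\partial_tg\|$. At a fixed point of $M$ with $|y|\le\frac1{10}$,*
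$$|\partial_ty|\le C\rho\,\|\partial_tg\| .$$

*Proof.* In the coordinates $(y,\theta)$ the metric is $G_a=\rho^{-2}dy^2+\rho^2d\theta^2$, and $\partial_aG_a=-2a\operatorname{Re}dz^2$. Let $V=(\partial_ty)\partial_y+(\partial_t\theta)\partial_\theta$. Then $\partial_tg=\dot a\,\partial_aG_a+\mathcal L_VG_a$, so
$$k:=\mathcal L_VG_a=\operatorname{Re}\big((\psi+2a\dot a)\,dz^2\big).$$

At the given time let $r$ be the signed distance to the geodesic, so that $\rho=a\cosh r$ and $dr=\rho\,ds$. Write $V=p\,\partial_r+q\,\partial_\theta$, where $p=\rho^{-1}\partial_ty$. Then
$$k_{rr}=2p_r,\qquad k_{r\theta}=p_\theta+\rho^2q_r,\qquad k_{\theta\theta}=2\rho\rho_rp+2\rho^2q_\theta .$$
On $r=0$ the mean of $k_{\theta\theta}$ vanishes, which gives $2a\dot a=-\operatorname{Re}b_0$. On the same circle,
$$p_{\theta\theta}-a^2p=\partial_\theta k_{r\theta}-\tfrac12\partial_rk_{\theta\theta}.$$
By (5) the right side is $O(a^{-1}e^{-X}\|\Psi\|)$. The maximum principle gives $|p|\le Ca^{-3}e^{-X}\|\Psi\|\le C\|\Psi\|$ on $r=0$.

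Finally, $p_s=\frac12\rho^{-1}\operatorname{Re}(\psi-b_0)$. Integrating with (5) gives $|p|\le C\|\Psi\|$ for $|s|\le X-1$. ∎

### The Hopf differential

Write $\Phi=\varphi\,dz^2$ on $\mathcal C$. Lemma 2.2 of [RT3] states that, if $\partial_tg=\operatorname{Re}P\Theta$ for an $L^2$ quadratic differential $\Theta$, then
$$\Big|\dot\ell+\frac{\ell^2}{16\pi^3}\operatorname{Re}\langle\Theta,dz^2\rangle_{L^2(\mathcal C)}\Big|\le C\ell^2\|\Theta\|_{L^1}.$$
The real part of any holomorphic quadratic differential is the velocity of a curve of hyperbolic metrics. Taking $\Theta=\Phi$ and $\Theta=i\Phi$, and using Lemma 2, we obtain
$$\Big|b_0(P\Phi)-\frac{a^3}{\pi^2}\int_{\mathcal C}\rho^{-2}\varphi\,dsd\theta\Big|\le Ca^3.\tag{7}$$

Let $\alpha(s)$ be the mean of $\varphi$ over $\{s\}\times S^1$. Since $\partial_{\bar z}\varphi=2\tau_0\cdot u_z$,
$$\operatorname*{osc}_J\alpha\le C\int_{J\times S^1}|\tau_0||\nabla u|.\tag{8}$$
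For a compactly supported cutoff $\chi(s)\ge0$, and for the weights $W=1$ and $W=\rho^{-2}$, we also have
$$\int W\chi|\varphi-\alpha|\le C\int W\big(\chi|\tau_0||\nabla u|+|\chi'||\nabla u|^2\big).\tag{9}$$
All quantities here refer to the flat metric.

To prove (9), let $K(z)=\frac1{2\pi}(\coth\frac z2-\operatorname{sgn}s)$. Then $\partial_{\bar z}K$ is the Dirac mass at $0$ minus the uniform probability measure on $\{s=0\}$. The function $f=\chi(\varphi-\alpha)$ has mean zero on each circle, so $f=K*\partial_{\bar z}f$. Since $\int|K|e^{2|s|/\pi}<\infty$, (9) follows from (4).

**Lemma 3.** *On every collar as above,*
$$a^{3/2}\int_{\mathcal C}\rho^{-2}|\varphi|\,dsd\theta\le C\big(1+\|\tau\|+\|P\Phi\|\big).$$

*Proof.* Apply (9) with $\chi=1$ on $|s|\le X-1$. Since $\rho\ge a$, this gives
$$\int_{\mathcal C}\rho^{-2}|\varphi-\alpha|\le C(1+a^{-1}\|\tau\|).$$
By (5) and (7), $\int\rho^{-2}\operatorname{Re}\alpha\,ds\le C(1+a^{-3/2}\|P\Phi\|)$.

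It remains to bound $\beta=|\alpha|-\operatorname{Re}\alpha\ge0$. A related lower bound for the weighted Hopf differential is used in [RR]. From $|\varphi|\le|\nabla u|^2=\operatorname{Re}\varphi+2|u_\theta|^2$ we get $\beta\le\vartheta$.

Put $H=a^{-1/2}$ and partition $(-X,X)$ into intervals $J$ with lengths in $[H,2H]$. Let $\tau_J$ and $e_J$ be the flat $L^2$ norms of $\tau_0$ and $\nabla u$ on $J\times S^1$. Each $J$ has a subinterval of length at least $cH$ with energy below $\delta_0$. Applying (F3) at its midpoint and decreasing $c$, we get
$$\min_J\vartheta\le C(e^{-cH}+\tau_J^2).$$
For bounded $H$ this inequality is trivial. Together with (8) it gives
$$\int_J\beta\le CH(e^{-cH}+\tau_J^2+\tau_Je_J).$$
We also have $\int_J\beta\le Ce_J^2$. Use the first bound if $\tau_J\le e_J$ and the second otherwise. In both cases
$$\int_J\beta\le CH(e^{-cH}+\tau_Je_J).$$

The function $\rho^{-1}$ is $1$-Lipschitz in $s$. On intervals with $\inf_J\rho^{-1}<H$ we have $\rho^{-2}\le9/a$, so together they contribute at most $C/a$ to $\int\rho^{-2}\beta$. On every other interval $\sup_J\rho\le3\inf_J\rho$, and hence
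$$\tau_J\sup_J\rho^{-2}\le3a^{-1}\|\tau\|_{L^2(J\times S^1,g)}.$$
Summing with the Cauchy–Schwarz inequality gives $\int\rho^{-2}\beta\le C(a^{-1}+a^{-3/2}\|\tau\|)$. Adding the three estimates proves the lemma. ∎

**Proposition 4.** *Along a horizontal path, in any genus, every $C^1$ function $\phi(x,t)$ satisfies*
$$\Big|\frac d{dt}\int\phi\,d\mu\Big|\le C\Big(\sup|\partial_t\phi|+D\sup|d\phi|_g+(D+D^2)\sup|\phi|\Big).$$

*Proof.* Since $\partial_tg$ is trace-free, $dv_g$ does not depend on $t$. Differentiating and integrating by parts gives
$$\frac d{dt}\int\phi\,d\mu=\int\partial_t\phi\,d\mu-\int\Big(\phi\,\tau\cdot\partial_tu+du(\nabla\phi)\cdot\partial_tu+\tfrac14\phi\langle\operatorname{Re}\Psi,\operatorname{Re}\Phi\rangle\Big)dv_g.\tag{10}$$
Only the last term needs an argument. In the hyperbolic case, (5), (6) and Lemma 3 give
$$\int|\Psi||\Phi|\,dv_g\le C\|\Psi\|\Big(1+\sum_{\mathcal C}a^{3/2}\int_{\mathcal C}\rho^{-2}|\varphi|\,dsd\theta\Big)\le C(D+D^2).$$
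On tori $|\Psi|\equiv\|\Psi\|$, and on spheres $\Psi=0$. ∎

## 4. Blow-ups of the energy

In this section $(u_i,g_i)$ are horizontal paths on $[0,h_i]$, $h_i\le1$, with bounded energy and action $\mathcal A_i\to0$. Views refer to time $0$.

**Lemma 5.** *Consider a view of scale $\lambda_i$, where $\lambda_i^2\le h_i$. In this view a subsequence of $u_i(0)$ converges weakly to a harmonic map $\omega$, and (3) holds. If the view is $\Sigma$, then $\omega$ is weakly conformal.*

*Proof.* Choose $t_i'\in[0,\lambda_i^2]$ with $\lambda_iD(t_i')\le\mathcal A_i^{1/2}$. Note that $\int_0^{t_i'}D\le\lambda_i\mathcal A_i^{1/2}$.

On a compact subset of the view, $\operatorname{inj}\ge c\lambda_i$ at time $0$. By (F5) such a bound persists up to time $t_i'$, and
$$\int_0^{t_i'}|\partial_tg_i|\,dt\le C\lambda_i^{1/2}\mathcal A_i^{1/2}\to0 .$$
Thus $g_i(t)=(1+o(1))g_i(0)$ on this set, as quadratic forms.

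Since $\lambda_i^{-1}\|u_i(t_i')-u_i(0)\|\le\mathcal A_i^{1/2}$, the maps at the two times have the same weak limit in the view. A fixed compactly supported test function on the view has $|d\phi|_{g_i(t)}\le C_\phi/\lambda_i$. By Proposition 4, the energy measures at the two times also have the same limit.

The tension of $u_i(t_i')$ with respect to $\tilde g_i=\lambda_i^{-2}g_i(t_i')$ tends to zero in $L^2$. Around any point of the view, take the standard isothermal charts of the constant curvature metrics $\tilde g_i$, on balls of a small fixed radius. These charts are uniformly bi-Lipschitz. They subconverge uniformly to a local isometry from the limiting model metric, which is therefore a smooth isothermal chart of the view. Applying (F1) in these charts proves (3).

If the view is $\Sigma$, then $D(t_i')\to0$. Conformality follows from (F4) and strong convergence away from the atoms. On the sphere it is automatic. ∎

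For measures $\nu_i$ on an open subset of $\mathbb R^d$, a *blow-up at $(c_i,w_i)$* is a subsequential limit of their push-forwards under $x\mapsto(x-c_i)/w_i$.

Suppose now that we have collars with $a_i(0)\to0$. By Lemma 2, $a_i(t)\to0$ uniformly on $[0,h_i]$. Let $\nu_i^t$ be the push-forward by $y$ of the energy measure at time $t$, restricted to $(-\frac1{10},\frac1{10})$. We call $(c_i,w_i)$ a *long window* if
$$w_i\to0\qquad\text{and}\qquad a_i(0)^2+c_i^2=o(w_i).$$
For a long window put $R_i(t)=(a_i(t)^2+c_i^2+w_i^2)^{1/2}$. The hyperbolic width of the window is comparable to $w_i/R_i(t)$, which may vary greatly with $t$. We therefore measure time by $\int(R_i/w_i)^2dt$.

**Lemma 6.** *Let $(c_i,w_i)$ be a long window.*

*(a) If $\int_0^{h_i}(R_i/w_i)^2dt\le1$ and $\phi\in C^1_c(\mathbb R)$, then for large $i$ the quantity $\int\phi(\frac{y-c_i}{w_i})\,d\nu_i^t$ varies by at most $C_\phi\mathcal A_i^{1/2}$ on $[0,h_i]$.*

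*(b) If $\int_0^{h_i}(R_i/w_i)^2dt\ge1$, then every blow-up of $\nu_i^0$ at $(c_i,w_i)$ is a finite sum of atoms with masses in $\mathcal E$.*

*Proof.* We omit the index $i$.

(a) On the support of the test function, $\rho\le C_\phi R$. By (4) its gradient is at most $C_\phi R/w$, and by Lemma 2 its time derivative is at most $C_\phi DR/w$. Now apply Proposition 4, using $\int DR/w\,dt\le\mathcal A^{1/2}$.

(b) Shorten the paths so that the integral equals $1$. Then there is a time $t'$ with
$$D(t')\le\mathcal A^{1/2}R(t')/w .$$
By (a), it suffices to study blow-ups of $\nu^{t'}$. Lemma 2 gives $|\frac d{dt}R^2|\le CRD$, so
$$\frac{|R(t')^2-R(0)^2|}w\le C\int\frac{RD}w\,dt\le C\mathcal A^{1/2}.$$
Hence $S:=w/R(t')^2\to\infty$.

From now on we work at time $t'$. For fixed $L\ge1$ let $Q_L=\{|y-c|<Lw\}$. On this cylinder $\rho\le C_LR$, so
$$\Big|\partial_s\frac{y-c}w\Big|\le\frac{C_L}S,\qquad\|\tau_0\|_{L^2(Q_L)}\le C_LRD\le\frac{C_L\mathcal A^{1/2}}S.\tag{11}$$
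In particular, the $s$-length of $Q_L$ tends to infinity.

We claim that $\|\Phi\|_{L^1(Q_L)}\to0$. After passing to a subsequence there are two cases.

*Case 1: $w/R$ is bounded below.* Then $D(t')\to0$, and (F4) proves the claim.

*Case 2: $w/R\to0$.* Then $\rho/R\to1$ uniformly on each $Q_L$, so $Q_L$ has $s$-length $(2L+o(1))S$. Fix $L'>L$. The energy bound controls the mean of $|\alpha|$ on $Q_{L'}$, while (8) and (11) control its oscillation. For large $i$ this gives
$$\sup_{Q_{L'}}|\alpha|\le\frac C{L'S}+\frac{C_{L'}\mathcal A^{1/2}}S .$$
Thus $\limsup\int_{Q_L}|\alpha|\le CL/L'$ for every $L'$, and so $\int_{Q_L}|\alpha|\to0$. Next apply (9) with $W=1$ and a cutoff that equals $1$ on $Q_L$, is supported in $Q_{2L}$, and has $|\chi'|\le C_L/S$. It gives $\int_{Q_L}|\varphi-\alpha|\to0$, proving the claim.

We can now apply (F2) on $Q_L$. By (11), subcylinders of bounded length shrink to points under $(y-c)/w$. So on $(-L,L)$ the blow-up is a finite sum of atoms with masses in $\mathcal E$. Since $L$ is arbitrary, the energy is bounded and $0$ is isolated in $\mathcal E$, part (b) follows. ∎

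## 5. Capturing all the energy

Fix a Lebesgue null set $\mathcal F$ with $\mathcal E\subset\mathcal F\subset[0,\infty)$ and $\mathcal F\cap(0,\varepsilon_1)=\emptyset$ for some $\varepsilon_1>0$. Call a finite measure *quantised* if it is the sum of an atomless measure with total mass in $\mathcal F$ and finitely many atoms with masses in $\mathcal F$.

**Lemma 7.** *Let $\nu_i$ be absolutely continuous measures near $0\in\mathbb R^d$, with $\nu_i\rightharpoonup\nu$ and $\nu(\{0\})=m>0$. Then there are $c_i\to0$ and $r_i\to0$ with the following properties.*

*(a) Every atom of a blow-up at $(c_i,r_i)$ has mass less than $m$.*

*(b) Let $w_i\to0$ and $r_i=O(w_i)$. Suppose that all blow-ups at $(c_i,W_i)$ are quantised whenever $W_i\to0$ and $W_i/w_i\to\infty$. Then every blow-up at $(c_i,w_i)$ has total mass $m$.*

*Proof.* Fix $0<\delta<\frac13\min(m,\varepsilon_1)$ and a closed ball $B$ about $0$ with $\nu(2B)<m+\delta$. Among balls centred in $B$ with $\nu_i$-mass $m-\delta$, let $B(c_i,r_i)$ have least radius. Then $r_i\to0$. Any limit point of $c_i$ is an atom of $\nu$ of mass at least $m-\delta>\delta$, so $c_i\to0$.

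(a) Suppose a blow-up has an atom of mass at least $m$ at $p$. Then, along the subsequence, $B(c_i+r_ip,r_i/2)$ eventually has mass greater than $m-\delta$. This contradicts the minimality of $r_i$.

(b) Any blow-up with centres and scales tending to zero has mass at most $m$. So a blow-up at $(c_i,w_i)$ has mass $m'\in[m-\delta,m]$.

Suppose $m'<m$. Since $\mathcal F$ is null, we can choose $m''\in(m',m)\setminus\mathcal F$. By absolute continuity there are $W_i$ with $\nu_i(B(c_i,W_i))=m''$. We have $W_i\to0$ because $m''<m$, and $W_i/w_i\to\infty$ along the subsequence because $m''>m'$.

A blow-up at $(c_i,W_i)$ therefore has an atom at $0$ of mass at least $m-\delta$. Its remaining mass is at most $\delta<\varepsilon_1$, and so vanishes by quantisation. The blow-up is thus a single atom at $0$. Testing on the unit ball shows that its mass is $m''\notin\mathcal F$, a contradiction. ∎

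**Proposition 8.** *Let $(v_i,g_i)$ have bounded energy. On each degenerating collar let $\nu_i=y_*\mu_i\rightharpoonup\nu$. Assume the following along every subsequence.*

* *(H1) In every frame, $v_i$ subconverges weakly to a harmonic map and (3) holds.*
* *(H2) Every blow-up of $\nu_i$ at a long window is a finite sum of atoms with masses in $\mathcal F$.*

*Then, after passing to a subsequence:*

1. *If $\lim\mu_i$ has an atom at a point $p$ of a view, its mass is the total energy of finitely many distinct bubbles of smaller scale concentrating at $p$.*
2. *On each degenerating collar, $\nu(\{0\})$ is the total energy of finitely many distinct bubbles whose centres satisfy $y\to0$.*

*Proof.* In both parts we use induction on $\lceil m/\varepsilon_1\rceil$, where $m$ is the mass of the atom. The case $m=0$ is trivial.

1. Apply Lemma 7 in normal coordinates at $p$. All the blow-ups in that lemma come from frames. They are quantised by (H1) and removal of singularities. So a blow-up at $(c_i,r_i)$ has the form $\mu_\omega+\sum m_k\delta_{p_k}$, with total mass $m$ and all $m_k<m$. By quantisation, $m_k\le m-\varepsilon_1$.

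    Apply the induction hypothesis at each $p_k$, and add $\omega$ to the list if it is nonconstant. Any two of the resulting bubbles either have scale ratio tending to $0$ or $\infty$, or concentrate at different points of some view. They are therefore distinct.

2. We prove a more general claim. Let $(\bar c_i,\bar w_i)$ be a long window and $p$ an atom of a blow-up there, or let $(\bar c_i,\bar w_i)=(0,1)$ and $p=0$. Then the mass $m$ at $p$ is the total energy of distinct bubbles whose centres satisfy $(y-\bar c_i)/\bar w_i\to p$.

    Apply Lemma 7 at $p$ to the rescaled measures, and return to the coordinate $y$. We obtain $c_i$ with $(c_i-\bar c_i)/\bar w_i\to p$, and radii $r_i=o(\bar w_i)$. Put $\kappa_i=a_i^2+c_i^2$, the value of $dy/ds$ at $c_i$. Then $\kappa_i=o(\bar w_i)$. Also $(c_i,W_i)$ is a long window whenever $W_i\to0$ and $W_i/\kappa_i\to\infty$. Along a subsequence, one of two cases holds.

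    *Case $r_i/\kappa_i\to\infty$.* Use (H2) and Lemma 7 with $w_i=r_i$. A blow-up at $(c_i,r_i)$ has total mass $m$ and consists of atoms of mass at most $m-\varepsilon_1$. Apply the induction hypothesis to each. Bubbles belonging to different atoms have $s$-distance tending to infinity. Their scales are $O(\rho)$ at their centres, so they are distinct.

    *Case $r_i=O(\kappa_i)$.* By Lemma 7(b) with $w_i=\kappa_i$, blow-ups at $(c_i,\kappa_i)$ have mass $m$. Take a frame with $y(x_i)=c_i$ and $\lambda_i=\rho(x_i)$. Its view is $\mathbb R\times S^1$, on which $(y-c_i)/\kappa_i\to s$ locally uniformly. So the limit measure (3) in this view has total mass $m$. Apply part 1 to its atoms, and add $\omega$ if it is nonconstant. ∎

The thick parts of hyperbolic surfaces converge to those of $\Sigma$, and $\operatorname{inj}\asymp(a^2+y^2)^{1/2}$ on collars. So, except for degenerating tori,
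$$\lim E(v_i,g_i)=\mu_\infty(\Sigma)+\sum_{\text{degenerating collars}}\nu(\{0\}),\tag{12}$$
where $\mu_\infty=\lim\mu_i$ on $\Sigma$. Consequently (2) holds as soon as (H1) and (H2) hold and $\mu_\infty$ is the sum of $\mu_{v_\infty}$ and finitely many atoms.

## 6. Proofs of the theorems

### Proof of Theorem A

Lemma 5 gives (H1), the required form of $\mu_\infty$, and the properties of $v_\infty$. Since $h_i=1$ and $R_i\ge w_i$, Lemma 6(b) gives (H2) with $\mathcal F=\mathcal E$. Proposition 8 and (12) now prove the theorem, except for degenerating tori.

For degenerating tori, write $g_i(0)=a_i^2(ds^2+d\theta^2)$, where $\ell_i=2\pi a_i\to0$ is the length of the shortest closed geodesic. Put $y=a_is\in\mathbb R/\ell_i^{-1}\mathbb Z$, and keep this function fixed in time.

Since $\partial_tg_i$ is parallel, the Levi-Civita connection does not depend on $t$, and $g_i(t)=(1+o(1))g_i(0)$. So at every time the level sets of $y$ are parallel closed geodesics and $|dy|=1+o(1)$. In the conformal coordinate of that time, $dy=(1+o(1))a_i\,ds$.

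Now call a window long if $w_i\to0$ and $S=w_i/a_i\to\infty$. By Proposition 4, the blow-ups at such a window are the same for all times in $[0,w_i^2]$. At one of these times $D\le\mathcal A_i^{1/2}/w_i$, so (11) holds. The argument of Case 2 in Lemma 6 then gives (H2). The proof of Proposition 8(2) applies with $\kappa_i=a_i$.

It remains to replace (12). Choose $t_i'\in[0,1]$ with $D(t_i')\to0$. By (F2), at time $t_i'$ all but $o(1)$ of the energy lies within distance $o(1)$ of finitely many level sets of $y$. After passing to a subsequence and merging, these level sets are uniformly separated. Apply Proposition 4 to cutoffs of fixed small width around them. It shows that the same concentration holds at time $0$. Applying Proposition 8(2) at each level set proves (2). ∎

### Proof of Theorem B

The flow has finite action on $[0,T)$. Put $v_i=u(t_i)$.

**Lemma 9.** *There is $\varepsilon_*>0$ such that, in any view, $v_i$ is bounded in $C^{1,1/2}$ near every point $p$ with $(\lim\mu_i)(\{p\})<\varepsilon_*$.*

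*Proof.* Let $\lambda_i$ be the scale of the view. Rescale
$$B_{g(t_i)}(p,2r\lambda_i)\times[t_i-r^2\lambda_i^2,t_i]$$
parabolically to $B_2\times[-1,0]$, using normal coordinates for $g(t_i)$. For $r$ small and then $i$ large, the action on this time interval is arbitrarily small. By (F5), the rescaled metrics are then arbitrarily $C^1$-close to the Euclidean metric, uniformly in time. By Proposition 4, the energy on $B_1$ stays below $2\varepsilon_*$.

The small-energy regularity estimate [St] now gives the claim. Its usual proof allows such time-dependent metrics. Indeed, if the interior gradient were large, we could rescale at a maximum of the distance-weighted gradient. This gives a solution with gradient at most $2$ on a unit backward cylinder and equal to $1$ at its top centre. Parabolic $L^p$ estimates for nearly constant coefficients bound this solution in $C^{1,1/2}$ in space. It therefore has a definite amount of energy, which is impossible for small $\varepsilon_*$. Once the gradient is bounded, the same estimates give the $C^{1,1/2}$ bound. ∎

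*The case $T=\infty$.* Apply Theorem A to the flow on $[t_i,t_i+1]$.

*The case $T<\infty$.* Take $\Sigma$ from (F6). Since $\int_0^T\|\partial_tu\|\,dt<\infty$, the maps $u(t)$ converge in $L^2$ to a map $u(T)$. By Lemma 9, $\mu_\infty$ is the sum of $\mu_{u(T)}$ and finitely many atoms.

For (H1), apply Lemma 5 to the flow on $[t_i-\lambda_i^2,t_i]$, run backwards. These paths are horizontal, and their action tends to zero because $\lambda_i\to0$.

For (H2), fix a pinching collar and let $\nu=\lim_j\nu^{t_j}$. Let $\mathcal F$ consist of $\mathcal E$ and the finitely many numbers $\nu(\{0\})$, one for each pinching collar. This set is still null, and $0$ is still isolated in it. For a long window $(c_i,w_i)$, one of the following holds along a subsequence.

* $\int_{t_i}^T(R_i/w_i)^2dt>1$. Then Lemma 6(b) applies to the flow on a compact subinterval of $[t_i,T)$ starting at $t_i$.
* $\int_{t_i}^T(R_i/w_i)^2dt\le1$. Then Lemma 6(a) applies on $[t_i,t_j]$ for all $j>i$, with a constant independent of $j$. Letting $j\to\infty$ gives
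$$\Big|\int\phi\Big(\frac{y-c_i}{w_i}\Big)\,d(\nu^{t_i}-\nu)\Big|\le C_\phi\Big(\int_{t_i}^TD^2dt\Big)^{1/2}\to0 .$$
So the blow-up is also a blow-up of the *fixed* finite measure $\nu$. Since $c_i,w_i\to0$, it is either zero or a single atom of mass $\nu(\{0\})$.

Thus (H2) holds, and Proposition 8 and (12) give (2). This proves the decomposition and part 1.

*Part 2.* By (2), the limit measures have no atoms in the punctured views. Lemma 9 then gives $C^1_{loc}$ convergence there.

*Part 3.* Group the bubbles on the collar whose centres satisfy $y\to0$, placing two in the same group if their $s$-distance is bounded. Choose one $s_i^m$ for each group. Fixed compact subsets of the views in (2) miss the cylinders $J\times S^1$ for $\Lambda$ large and then $i$ large. So (2) gives the assertion about energy.

If the assertion about oscillation failed, there would be circles $\{s_i\}\times S^1$ with oscillation bounded below and $|s_i-s_i^m|\to\infty$ for all $m$. Then $\rho(s_i)\to0$, and the cylindrical view centred at $s_i$ has limit measure zero. By Lemma 9, $v_i$ subconverges to a constant in $C^1_{loc}$ in this view. This is a contradiction. ∎

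## 7. Proof of Corollary C

Let $T=\infty$. All the limit maps in Theorem B are weakly conformal. The convergence is strong on sets carrying all but an arbitrarily small amount of the energy. Hence every sequence $t_i\to\infty$ has a subsequence along which $\|\Phi\|_{L^1}\to0$, and the full limit follows. The statement about area follows from $0\le E-\operatorname{Area}\le C\|\Phi\|_{L^1}$.

Let $T<\infty$ and consider a collar with $a(t)\to0$. By Proposition 8 it suffices to exclude $\nu(\{0\})=0$. We do this by localising the weighted energy argument of [RT3].

Suppose $\nu(\{0\})=0$. Let $\chi$ be a fixed cutoff function of $y$, equal to $1$ for $|y|\le\epsilon$ and supported in $|y|<2\epsilon$. By Lemma 2 and Proposition 4, $\int\chi\,d\mu$ has a limit as $t\uparrow T$. So we can fix $\epsilon$ such that the energy on $\{|y|\le\epsilon\}$ is below $\delta_0$ for all $t$ near $T$. Constants may now depend on $\epsilon$. Put
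$$\phi=\chi^2\rho^{-2},\qquad I=1+\int\phi\,d\mu,\qquad I_\theta=1+\int_{\mathcal C}\rho^{-2}|u_\theta|^2dsd\theta .$$
Then $\int_{\mathcal C}\rho^{-2}d\mu\le CI$. By (F3) and (4), $I_\theta\le C(1+\|\tau\|^2)$. By (7), the coefficient $b_0$ of $\Psi=\frac{\eta^2}4P\Phi$ satisfies
$$|\operatorname{Re}b_0|\le Ca^3I,\qquad|\operatorname{Im}b_0|\le Ca^3(II_\theta)^{1/2}.\tag{13}$$

Insert $\phi$ into (10). Since $\partial_tu=\tau$ and $|d\phi|_g^2\le C\phi\rho^{-2}$, Young's inequality bounds the contribution of the two terms containing $\partial_tu$ from above by $CI$. By Lemma 2,
$$\partial_t\phi=\chi^2\rho^{-4}\operatorname{Re}b_0+O(\rho^{-2}D).$$
This error term contributes at most $CDI$, and by (6) so does $\Psi-b_0dz^2$. In the remaining terms $|u_s|^2$ cancels, leaving
$$\int\chi^2\rho^{-4}\big(\operatorname{Re}b_0\,|u_\theta|^2+\operatorname{Im}b_0\,u_s\cdot u_\theta\big)\,dsd\theta\le CaII_\theta ,$$
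by (13) and $\rho\ge a$.

Therefore $\dot I\le C(1+D^2)I$, and $I$ is bounded up to time $T$. Lemma 2 and (13) now give $|\dot a|\le Ca^2$. This contradicts $a(t)\to0$ in finite time. ∎
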